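\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\cl}{\operatorname{cl}}
\newcommand{\st}{\operatorname{st}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}

\begin{document}
\title{Regular cells for discontinuous functions in o-minimal fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Basu, Gabrielov and Vorobjov conjectured that the compact domain of a bounded definable function, continuous or not, can be triangulated so that over each open simplex the graph and all level sets are regular cells. We prove this with a regular cell complex in place of the triangulation, in every dimension and for finitely many functions at once. Their results are confined to dimension at most two. For a function with finitely many discontinuities we obtain an actual triangulation. The general simplicial statement is not proved here.
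\end{abstract}

\section{Introduction}

We study a problem of Basu, Gabrielov and Vorobjov about discontinuous functions. Let $R$ be an o-minimal expansion of a real closed field. All sets and maps are definable in $R$ with parameters, ``compact'' means closed and bounded, and ``connected'' means definably connected. For basic o-minimality see \cite{book}.

A set $C\subseteq R^n$ is a \emph{regular $d$-cell} if some homeomorphism from $\cl(C)$ onto the closed unit ball of $R^d$ maps $C$ onto the open ball. A \emph{regular complex} on a compact set $K$ is a finite partition of $K$ into regular cells such that the closure of each cell is a union of cells. The open simplexes of a triangulation are an example. The problem is this:

\medskip\noindent
{\em Given a bounded function $f$ on a compact set $K$, can $K$ be cut into regular cells over which the graph of $f$ and every level set of $f$ are again regular cells?}

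\medskip\noindent
Conjecture 0.1 of \cite{BGV1}, stated over $\mathbb{R}$, predicts that the open simplexes of some triangulation will do. For continuous $f$ this follows from Shiota's triangulation of functions \cite{Sh,Co}. In general the closure of the graph contains vertical segments, as it does for
\begin{equation}\label{example}
f(x_1,x_2)=\frac{x_1x_2}{x_1^2+x_2^2},\qquad f(0,0)=0.
\end{equation}
The usual source of regular cells is a generic linear change of coordinates \cite{SS,book}. This cannot be applied to the graph, because it mixes the values of $f$ with its arguments. The monotone cells of \cite{BGV1,BGV2} were introduced to get around this obstacle, and \cite{BGV3} obtains decompositions and triangulations by them when $\dim K\le 2$. We know of no earlier result on the problem for discontinuous $f$ in higher dimension. We answer the displayed question in all dimensions:

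\begin{theorem}\label{main}
Let $K\subseteq R^n$ be compact and $f\colon K\to R$ bounded. Then there is a regular complex on $K$ such that for each of its $d$-cells $C$:
\begin{enumerate}
\item[$(1)$] the graph of $f|C$ is a regular $d$-cell;
\item[$(2)$] either $f|C$ is constant, or every nonempty level set of $f|C$ is a regular $(d-1)$-cell.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{isolated}
If $f$ is continuous at all but finitely many points of $K$, then the cells in Theorem~\ref{main} can be taken to be the open simplexes of a triangulation of $K$.
\end{theorem}

\noindent
Theorem~\ref{isolated} is the conjecture as stated, for this class of functions. For arbitrary $f$ we fall short of the conjecture in one respect: our cells need not be simplexes. Cutting them into simplexes creates new faces, and we do not know how to keep control of $f$ on those.

Section 2 produces regular cells from continuous data, and Sections 3 and 4 obtain such data from discontinuous functions. Section 5 proves a sharper form of Theorem~\ref{main}, stated below. Section 6 proves Theorem~\ref{isolated}, and Section 7 treats monotone families and projections.

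\bigskip\noindent
{\bf Directions that stay good in the limit.}
In \cite{DM} a set is triangulated together with its standard part. The main device is a direction whose lines meet both a thin set $X$ and $\st X$ in finite sets. Such a direction forces functions with graph in $X$ to induce functions on standard parts, so that a decomposition of the base can be lifted; see \cite[Lemmas 4.3 and 5.3]{DM}.

Our use of good directions is similar, with the level sets of $f$ in the role of $X$. No straight direction need serve for all levels at once: each punctured line through the origin lies in a level set of (\ref{example}). We therefore bend the lines, by a polynomial substitution like the one in Nagata's proof of Noether normalization. The equation $f=t$ can then be solved for the last coordinate, and the solution is continuous up to the boundary even though $f$ is not.

\bigskip\noindent
{\bf Adapted complexes.}
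The induction needs several functions, and also the regions between them. Write $\Gamma(f)$ for the graph of $f$. If $f<g$ on $X$, we have the \emph{band}
$$(f,g)_X:=\{(x,t):\ x\in X,\ f(x)<t<g(x)\}.$$
The \emph{slices} of $W\subseteq R^n\times R$ are the sets $W^t:=\{x:(x,t)\in W\}$. Call $W$ \emph{layered} if it is a regular cell and either it has only one nonempty slice, or all its nonempty slices are regular cells of dimension $\dim W-1$. Conditions (1) and (2) above say that $\Gamma(f|C)$ is layered.

Let $F$ be a finite set of bounded functions $K\to R$. A regular complex on $K$ is \emph{adapted to $F$} if for each of its cells $C$ and all $f,g\in F$:
\begin{enumerate}
\item[(i)] $f|C$ is continuous, and is either constant or an open map into $R$;
\item[(ii)] the sign of $f-g$ is constant on $C$;
\item[(iii)] $\Gamma(f|C)$ is layered;
\item[(iv)] if $f<g$ on $C$, then $(f,g)_C$ is layered.
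\end{enumerate}

\begin{theorem}\label{adapted}
For every compact $K\subseteq R^n$ and every finite set $F$ of bounded functions $K\to R$, there is a regular complex on $K$ adapted to $F$.
\end{theorem}

\noindent
If $F$ contains the characteristic function of $X\subseteq K$, then $X$ is a union of cells, by (i). Conditions (i)--(iv) are invariant under homeomorphisms $K\to K'$ of compact sets, since these induce homeomorphisms between the closed sets $K\times R$ and $K'\times R$ that preserve the last coordinate.

We shall twice use the following criterion for continuity.

\begin{lemma}\label{closedgraph}
Let $u\colon X\to R$ be bounded, and suppose that $\cl(\Gamma(u))$ has at most one point over each point of $\cl(X)$. Then $u$ extends to a continuous function on $\cl(X)$.
\end{lemma}
\begin{proof}
Let $J$ be a compact interval containing the values of $u$. The projection $\cl(X)\times J\to\cl(X)$ maps closed sets to closed sets. It therefore restricts to a closed continuous bijection $\cl(\Gamma(u))\to\cl(X)$. The inverse of this homeomorphism gives the extension.
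\end{proof}

\section{Construction of regular cells}

The interior of a compact convex set in its affine span is a regular cell, by radial projection from an interior point. We reduce the next lemma to this fact. Versions of it are well known from the theory of cylindrical decompositions; compare \cite{SS}.

\begin{lemma}\label{band}
Let $B$ be a regular $d$-cell and let $\xi,\xi'\colon\cl(B)\to R$ be continuous, with $\xi<\xi'$ on $B$. Then $\Gamma(\xi|B)$ is a regular $d$-cell with closure $\Gamma(\xi)$, and $(\xi,\xi')_B$ is a regular $(d+1)$-cell with closure
$$E:=\{(x,y):\ x\in\cl(B),\ \xi(x)\le y\le\xi'(x)\}.$$
\end{lemma}
\begin{proof}
The assertion about the graph is clear. For the band, we may take $B$ to be the open Euclidean unit ball in $R^d$. The set $A$ where $\xi=\xi'$ is a closed subset of the unit sphere. For $x\in\cl(B)$ put
$$h(x):=\min\big(\{1\}\cup\{1-a\cdot x:\ a\in A\}\big).$$
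Then $h$ is continuous, concave and nonnegative, and its zero set is $A$. So
$$E':=\{(x,y):\ x\in\cl(B),\ 0\le y\le h(x)\}$$
is compact and convex, with interior $(0,h)_B$. The maps
$$(x,s)\mapsto\big(x,(1-s)\xi(x)+s\xi'(x)\big),\qquad (x,s)\mapsto(x,sh(x))$$
are continuous surjections from the compact set $\cl(B)\times[0,1]$ onto $E$ and $E'$, and they have the same fibers. They induce a homeomorphism $E\to E'$ taking $(\xi,\xi')_B$ onto the interior of $E'$.
\end{proof}

\begin{corollary}\label{lift}
Let $W\subseteq R^m\times R$ be layered and let $v,w\colon\cl(W)\to R$ be continuous. Then
$$\{(x,v(x,t),t):\ (x,t)\in W\}$$
is layered. If $v<w$ on $W$, then so is
$$\{(x,y,t):\ (x,t)\in W,\ v(x,t)<y<w(x,t)\}.$$
\end{corollary}
\begin{proof}
Apply Lemma~\ref{band} to $W$ and to each nonempty slice $W^t$, using $\cl(W^t)\times\{t\}\subseteq\cl(W)$. In the first case the dimensions of $W$ and of its slices are unchanged. In the second they all increase by one.
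\end{proof}

\section{Good directions}

Let $n\ge1$, and write points of $R^n$ as $(x,y)$ with $x\in R^{n-1}$ and $y\in R$. The lines $\{x\}\times R$ are called \emph{vertical}. A polynomial map $P\colon R\to R^{n-1}$ gives new coordinates on $R^n$, in which the point $(x+P(y),y)$ is named $(x,y)$. We call this change of coordinates a \emph{shear}. It is a polynomial automorphism of $R^n$.

\begin{lemma}\label{shear}
Let $(H_c)_{c\in R^m}$ be a definable family of subsets of $R^n$, each of dimension $<n$. Then after a suitable shear every vertical line meets every $H_c$ in a finite set.
\end{lemma}
\begin{proof}
For $n=1$ each $H_c$ is finite, so let $n\ge2$. Put $N:=m+n$, and let $\mathcal P$ be the space of polynomial maps $R\to R^{n-1}$ of degree $<N$. It has dimension $N(n-1)$. Call $Q\in\mathcal P$ \emph{bad} if for some $c$ there are infinitely many $y$ with $(Q(y),y)\in H_c$. The bad maps form a definable set $\mathcal P_0$.

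Call $y$ \emph{ordinary for $c$} if $\{x:(x,y)\in H_c\}$ has dimension at most $n-2$. For each $c$, all but finitely many $y$ are ordinary, since $\dim H_c<n$. Let $S$ be the set of tuples $(Q,c,y_1,\dots,y_N)$ with $Q\in\mathcal P$ and $y_1<\dots<y_N$ such that every $y_i$ is ordinary for $c$ and $(Q(y_i),y_i)\in H_c$.

For fixed $y_1<\dots<y_N$, the map $Q\mapsto(Q(y_1),\dots,Q(y_N))$ is a linear isomorphism. So each fiber of $S$ over a tuple $(c,y_1,\dots,y_N)$ has dimension at most $N(n-2)$, and
$$\dim S\le m+N+N(n-2).$$
If $Q$ is bad, then for some $c$ there is a whole interval of ordinary $y$ with $(Q(y),y)\in H_c$. The fiber of $S$ over $Q$ then has dimension at least $N$. Hence $\dim\mathcal P_0\le m+N(n-2)$, and
$$\dim\{Q-x:\ Q\in\mathcal P_0,\ x\in R^{n-1}\}\ \le\ m+N(n-2)+n-1\ =\ N(n-1)-1.$$
Take $P\in\mathcal P$ outside this set. No translate $x+P$ is bad, so the shear given by $P$ is as required.
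\end{proof}

\noindent
The set $Z$ in the next lemma is closed, so the vertical direction is also good for every limit of pieces of $Z$. This is the analogue of being good for the standard part.

\begin{lemma}\label{walls}
Let $F$ be a finite set of functions $R^n\to R$. After a suitable shear there is a closed set $Z\subseteq R^n$, meeting each vertical line in a finite set, such that for all $f,g\in F$:
\begin{enumerate}
\item[(a)] on $R^n\setminus Z$ the function $f$ is $C^1$ and the sign of $f-g$ is locally constant;
\item[(b)] $R^n\setminus Z$ is the disjoint union of three open sets, on which respectively $f$ is locally constant, $\partial f/\partial y>0$, and $\partial f/\partial y<0$.
\end{enumerate}
\end{lemma}
\begin{proof}
By $C^1$ cell decomposition there is a closed set $Z_0$ of dimension $<n$ outside which (a) holds. Let $U_f$ be the open set of points near which $f$ is constant. For $c\in R$ the set $f^{-1}(c)\setminus U_f$ has empty interior, so
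$$H_c:=Z_0\cup\bigcup_{f\in F}\big(f^{-1}(c)\setminus U_f\big)$$
has dimension $<n$. Apply the shear of Lemma~\ref{shear} to this family. It preserves the defining properties of $Z_0$ and $U_f$. In the new coordinates put
$$Z_f:=\{p\in R^n\setminus(Z_0\cup U_f):\ (\partial f/\partial y)(p)=0\},\qquad Z:=Z_0\cup\bigcup_{f\in F}Z_f.$$
Each $Z_f$ is closed in $R^n\setminus Z_0$, so $Z$ is closed. Conditions (a) and (b) hold by construction.

Suppose a vertical line meets $Z$ in an infinite set. It meets $Z_0$ in a finite set, so some $Z_f$ contains a nontrivial segment of it. On this segment $f$ has derivative zero, hence a constant value $c$. The segment then lies in $H_c$, contrary to the choice of the shear.
\end{proof}

\section{Extension lemmas}

In this section $F$ and $Z$ are as in Lemma~\ref{walls}, and $B\subseteq R^{n-1}$ is a regular cell. The first lemma is the standard use of a good direction; see \cite[Chapter 8]{book}.

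\begin{lemma}\label{ext1}
Every bounded continuous $\xi\colon B\to R$ with $\Gamma(\xi)\subseteq Z$ extends to a continuous function on $\cl(B)$ whose graph lies in $Z$.
\end{lemma}
\begin{proof}
Suppose $(x_0,y_1)$ and $(x_0,y_2)$ lie in $\cl(\Gamma(\xi))$, with $y_1<y_2$. Since $B$ is regular, $x_0$ has arbitrarily small neighborhoods that meet $B$ in a connected set. On each such set $\xi$ takes every value strictly between $y_1$ and $y_2$. Hence $\{x_0\}\times(y_1,y_2)\subseteq\cl(\Gamma(\xi))\subseteq Z$, which is impossible. Now use Lemma~\ref{closedgraph}.
\end{proof}

\noindent
Next let $\xi,\xi'$ be continuous on $\cl(B)$ with $\xi<\xi'$ on $B$, and suppose that $C:=(\xi,\xi')_B$ is disjoint from $Z$. Let $f\in F$. Since $C$ is connected, it lies in one of the three open sets of Lemma~\ref{walls}(b). Accordingly $f$ is constant, \emph{increasing}, or \emph{decreasing} on $C$.

Suppose $f$ is increasing on $C$. For $x\in B$ and $t\in R$ there is a unique $u_f(x,t)\in[\xi(x),\xi'(x)]$ such that for all $y\in(\xi(x),\xi'(x))$,
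$$f(x,y)<t\iff y<u_f(x,t),\qquad f(x,y)>t\iff y>u_f(x,t).$$
If $f$ is decreasing, define $u_f$ in the same way with the two inequalities for $y$ reversed.

\begin{lemma}\label{ext2}
If $f$ is not constant on $C$, then $u_f$ extends to a continuous function on $\cl(B)\times R$.
\end{lemma}
\begin{proof}
We treat increasing $f$; the other case follows on replacing $f,t$ by $-f,-t$. By Lemma~\ref{closedgraph} it suffices to exclude two points $(x_0,t_0,y_1)$ and $(x_0,t_0,y_2)$ of $\cl(\Gamma(u_f))$ with $y_1<y_2$.

Suppose we have two such points. Then $\xi(x_0)\le y_1<y_2\le\xi'(x_0)$. The vertical line over $x_0$ meets $Z$ in a finite set, so we can choose $y_1<y'<y''<y_2$ such that the segment $I:=\{x_0\}\times[y',y'']$ misses $Z$. For $x\in B$ near $x_0$ we have $\{x\}\times[y',y'']\subseteq C$. Thus $I\subseteq\cl(C)\setminus Z$. By Lemma~\ref{walls}, $f$ is continuous near $I$ and $\partial f/\partial y>0$ on $I$. Therefore
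\begin{equation}\label{strict}
f(x_0,y')<f(x_0,y'').
\end{equation}

There are points $(x,t)\in B\times R$ arbitrarily close to $(x_0,t_0)$ with $u_f(x,t)<y'$, and so with $f(x,y')>t$. This gives $f(x_0,y')\ge t_0$. There are also such points with $u_f(x,t)>y''$, and these give $f(x_0,y'')\le t_0$. Together the two inequalities contradict (\ref{strict}).
\end{proof}

\section{Proof of the decomposition theorem}

We now prove Theorem~\ref{adapted}, and with it Theorem~\ref{main}. The point of the induction is that the graph of $f$ over a band in $R^n$ can be read as the graph of the continuous function $u_f$ over a band in $R^{n-1}\times R$.

\begin{proof}[Proof of Theorem~\ref{adapted}]
We use induction on $n$. For $n=0$ the graphs are points and the bands are bounded intervals, so the theorem holds.

Let $n\ge1$. Extend the members of $F$ by zero to $R^n$, and add the characteristic function of $K$ to $F$. Pass to the coordinates of Lemma~\ref{walls}, and take $M>0$ with $K\subseteq[-M,M]^n$. It suffices to find an adapted complex on this cube, since the cells lying in $K$ then form one on $K$. Add the hyperplanes $y=\pm M$ to $Z$. This keeps the properties listed in Lemma~\ref{walls}.

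For $x\in Q:=[-M,M]^{n-1}$, let
$$-M=\xi_1(x)<\dots<\xi_{l(x)}(x)=M$$
be the values $y\in[-M,M]$ with $(x,y)\in Z$. The numbers $l(x)$ are bounded, by uniform finiteness. For $f\in F$ put $f_j(x):=f(x,\xi_j(x))$. Let $\alpha_{f,j}(x)$ and $\beta_{f,j}(x)$ be the infimum and supremum of $f(x,y)$ over $\xi_j(x)<y<\xi_{j+1}(x)$. Give these functions and the $\xi_j$ the value $0$ where they are undefined.

By induction there is a regular complex $\cB$ on $Q$ adapted to the finite set of all the functions
$$l,\quad \xi_j,\quad f_j,\quad \alpha_{f,j},\quad \beta_{f,j}.$$
On each $B\in\cB$ the function $l$ is constant and $\xi_1,\dots,\xi_l$ are continuous. Let $\cC$ be the partition of the cube into the graphs $\Gamma(\xi_j|B)$, $j\le l$, and the bands $(\xi_j,\xi_{j+1})_B$, $j<l$.

\medskip\noindent
{\em Claim 1.} $\cC$ is a regular complex.

By Lemma~\ref{ext1}, each $\xi_j|B$ has a continuous extension $\bar\xi_j$ to $\cl(B)$ with graph in $Z$. By Lemma~\ref{band}, the members of $\cC$ are regular cells. Let $B'\in\cB$ lie in $\cl(B)$. The subsets of $B'$ on which $\bar\xi_j$ agrees with the various $\xi_i|B'$ are disjoint, relatively closed, and cover $B'$. Since $B'$ is connected, $\bar\xi_j|B'=\xi_i|B'$ for some $i$. The description of closures in Lemma~\ref{band} now proves the claim.

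\medskip\noindent
{\em Claim 2.} Conditions (i)--(iv) hold for $C=\Gamma(\xi_j|B)$.

The projection $\cl(C)\to\cl(B)$ is a homeomorphism that takes $C$ to $B$ and turns $f|C$ into $f_j|B$. So the claim follows from the same conditions for $B$.

\medskip\noindent
{\em Claim 3.} Conditions (i)--(iv) hold for $C=(\xi_j,\xi_{j+1})_B$.

We drop the index $j$ from $\alpha$ and $\beta$. The cell $C$ misses $Z$, so Section 4 applies. Each $f\in F$ is continuous on $C$, and is constant, increasing or decreasing there. This gives (i), and Lemma~\ref{walls}(a) gives (ii).

For (iii), if $f$ is constant on $C$ there is nothing to add to Claim 1. Otherwise $f(x,\cdot)$ maps $(\xi_j(x),\xi_{j+1}(x))$ bijectively onto $(\alpha_f(x),\beta_f(x))$ for each $x\in B$, so
$$\Gamma(f|C)=\{(x,u_f(x,t),t):\ (x,t)\in(\alpha_f,\beta_f)_B\}.$$
The band $(\alpha_f,\beta_f)_B$ is layered, by the choice of $\cB$. By Lemma~\ref{ext2} and Corollary~\ref{lift}, $\Gamma(f|C)$ is layered.

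For (iv), let $f<g$ on $C$. Then $\alpha_f<\beta_g$ on $B$, so $W:=(\alpha_f,\beta_g)_B$ is layered. For $x\in B$ and $t\in R$ put
$$J(x,t):=\{y\in(\xi_j(x),\xi_{j+1}(x)):\ f(x,y)<t<g(x,y)\}.$$
If $J(x,t)\ne\emptyset$, then $(x,t)\in W$. Conversely, let $(x,t)\in W$. The conditions $f(x,y)<t$ and $g(x,y)>t$ define two nonempty open subsets of $(\xi_j(x),\xi_{j+1}(x))$. They cover this interval because $f<g$. Hence they meet, and $J(x,t)\neq\emptyset$.

Define continuous functions $v,w$ on $\cl(B)\times R$ as follows, using the extensions from Lemma~\ref{ext2}:
\begin{itemize}
\item $v$ is the maximum of $\bar\xi_j$, of $u_f$ if $f$ is decreasing, and of $u_g$ if $g$ is increasing;
\item $w$ is the minimum of $\bar\xi_{j+1}$, of $u_f$ if $f$ is increasing, and of $u_g$ if $g$ is decreasing.
\end{itemize}
For $(x,t)\in W$, a constant $f$ or $g$ puts no condition on $y$, so in all cases $J(x,t)$ is the interval $(v(x,t),w(x,t))$. Thus $v<w$ on $W$ and
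$$(f,g)_C=\{(x,y,t):\ (x,t)\in W,\ v(x,t)<y<w(x,t)\}.$$
This set is layered by Corollary~\ref{lift}. Claim 3 follows, and the induction is complete.
\end{proof}

\noindent
{\bf Remark.} Composing the shears used in the induction gives a polynomial automorphism of $R^n$ after which the cells are cylindrical. The coordinate that carries the values of the functions is never changed.

\section{Isolated discontinuities}

Here we use the triangulation theorem for functions \cite[Theorem 4.5]{Co}, valid in every o-minimal field:

\smallskip\noindent
{\em If $f$ is continuous on a compact set $X$, then there are a finite simplicial complex $L$ and a homeomorphism $h\colon|L|\to X$ such that $f\circ h$ is affine on each simplex. Finitely many given subsets of $X$ can be made unions of images of open simplexes.}

\smallskip\noindent
As in \cite{DM}, we also bring in a standard part map. Let $R'$ be the elementary extension of $R$ consisting of the germs at $0^+$ of definable functions, and let $\rho\in R'$ be the germ of the identity. The standard part of a bounded germ is its limit at $0$.

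\begin{lemma}\label{cone}
Let $K$ be compact, let $f\colon K\to R$ be bounded, and let $p\in K$. Suppose $f$ is continuous at all points of $K\setminus\{p\}$ near $p$. Put $S(r):=\{x\in K:|x-p|=r\}$. For all sufficiently small $\epsilon>0$ there are a finite simplicial complex $L$ and homeomorphisms $h_r\colon|L|\to S(r)$, $0<r\le\epsilon$, jointly definable and continuous, such that on each simplex $\sigma$ of $L$,
$$f(h_r(x))=(1-\lambda(x))\,c(r)+\lambda(x)\,c'(r).$$
Here $\lambda\colon\sigma\to[0,1]$ is affine, and $c,c'$ are continuous on $[0,\epsilon]$ with $c<c'$ on $(0,\epsilon]$. Moreover, every convex combination of $c$ and $c'$ is constant or strictly monotone.
\end{lemma}
\begin{proof}
Take $M\in R^{>0}$ with $|f|\le M$, and triangulate $f$ on $S(\rho)$ over $R'$. Let $A\subseteq R$ consist of $\pm M$ and the standard parts of the values of $f$ at the vertices. List as $c_1<\dots<c_k$ these vertex values, the elements of $A$, and the midpoints of pairs from $A$.

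Cut the simplexes along the levels $c_i$, and triangulate the resulting convex cells without further new vertices \cite[Proposition 2.9]{RS}. Now the vertex values of each simplex lie in some pair $\{c_i,c_{i+1}\}$. Replace the complex by an isomorphic one, $L$, with rational vertices.

Reading germs as functions of $r$, we obtain homeomorphisms $h_r$ and the displayed formula for all small $r$, with $(c,c')=(c_i,c_{i+1})$. By \cite[Chapter 6, (2.4)]{book}, $h_r(x)$ is jointly continuous for small $r>0$. For small $\epsilon$ each $c_i$, extended by its limit at $0$, is continuous on $[0,\epsilon]$ and is constant or strictly monotone there.

It remains to see that consecutive nonconstant $c_i,c_{i+1}$ move in the same direction. They have the same standard part, since otherwise a midpoint from our list would separate them. This standard part is also in the list, so both lie on the same side of it. Hence both increase or both decrease.
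\end{proof}

\begin{proof}[Proof of Theorem~\ref{isolated}]
Apply Lemma~\ref{cone} at each discontinuity $p$, with $\epsilon$ so small that the closed balls of radius $\epsilon$ about these points are disjoint. Let $K_0$ be $K$ minus the open balls. Take a triangulation $k\colon|L_0|\to K_0$ of the continuous function $f|K_0$, compatible with the images under each $h_\epsilon$ of the open simplexes of the corresponding $L$.

Each sphere $S(\epsilon)$ corresponds to a subcomplex of $L_0$. Attach a cone to this subcomplex. Send its apex to $p$, and send the point at fraction $r/\epsilon$ of the way from the apex to $z$ to $h_rh_\epsilon^{-1}k(z)$. This extends $k$ to a continuous bijection from a finite simplicial complex onto $K$, hence to a triangulation. We work in its coordinates.

On an open simplex of $L_0$ the function $f$ is affine. Its graph and slices are relatively open convex polyhedra, so the graph is layered. The apexes are trivial cases. Every other open simplex has the form
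$$\Lambda=\{(r,rz):\ 0<r<\epsilon,\ z\in\tau\},$$
where $\tau$ is an open simplex of $L_0$ on a sphere, identified with an open subset of $R^m$. By Lemma~\ref{cone},
$$f(r,rz)=(1-\lambda(z))c(r)+\lambda(z)c'(r).$$
The function $\lambda\colon\tau\to[0,1]$ is affine in the new coordinate $z$, because $f$ is affine on $\tau$ and $c(\epsilon)<c'(\epsilon)$. If $\lambda$ is not constant, choose the coordinates so that $\lambda(z)=z_1$.

Let $\Lambda_j$ be the projection of $\Lambda$ to the first $1+j$ coordinates. It is a bounded open convex polyhedron. For $j\ge1$ it is therefore the band over $\Lambda_{j-1}$ between a maximum and a minimum of finitely many affine functions. The function $f$ factors through $\Lambda_0$ if $\lambda$ is constant, and through $\Lambda_1$ otherwise. By repeated use of Corollary~\ref{lift}, it suffices to show that its graph over that set is layered.

If $\lambda$ is constant, then $f$ is a constant or strictly monotone function of $r$ that extends continuously to $[0,\epsilon]$. Its graph over $\Lambda_0=(0,\epsilon)$ is layered.

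Otherwise write $\lambda(\tau)=(\lambda_0,\lambda_1)$, and put $\gamma_i:=(1-\lambda_i)c+\lambda_ic'$ for $i=0,1$. The band $W:=(\gamma_0,\gamma_1)_{(0,\epsilon)}$ is regular by Lemma~\ref{band}. Its nonempty slices are open intervals, since $\gamma_0$ and $\gamma_1$ are monotone. So $W$ is layered. The graph of $f$ over $\Lambda_1$ is
$$\{(r,u(r,t),t):\ (r,t)\in W\},\qquad u(r,t):=r\,\frac{t-c(r)}{c'(r)-c(r)}.$$
Since $0\le u(r,t)\le r$ on $W$, the function $u$ extends continuously to $\cl(W)$. Corollary~\ref{lift} finishes the proof.
\end{proof}

\section{Two applications}

{\bf Monotone families.}
The work in \cite{BGV1,BGV3} was motivated by increasing families of compact sets. Theorem~\ref{adapted} gives one complex that serves for every member of such a family.

\begin{corollary}
Let $(S_\delta)_{0<\delta<1}$ be a definable family of closed subsets of a compact set $K$, with $S_\delta\supseteq S_\eta$ for $\delta<\eta$. There is a regular complex on $K$ with the following property. Suppose one of its $d$-cells $C$ meets $S_\delta$ but is not contained in it. Then the interior and the complement of $C\cap S_\delta$ in $C$ are regular $d$-cells, and its boundary in $C$ is a regular $(d-1)$-cell.
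\end{corollary}
\begin{proof}
Put $f(x):=\sup(\{0\}\cup\{\delta:x\in S_\delta\})$, so that
$$\{f>\delta\}\subseteq S_\delta\subseteq\{f\ge\delta\}.$$
Let $\chi$ be the characteristic function of $\{x:\ 0<f(x)<1,\ x\in S_{f(x)}\}$. Take a complex adapted to $f$, $\chi$ and the constants $-1$ and $2$.

Let $C$ and $\delta$ be as in the statement. Since $\chi$ is constant on $C$, the function $f$ is not constant there. So $f|C$ is continuous and open, and $\delta\in f(C)$. Within $C$, the set $\{f=\delta\}$ is then the common boundary of $\{f>\delta\}$ and $\{f<\delta\}$. As $S_\delta$ is closed, $C\cap S_\delta=C\cap\{f\ge\delta\}$. The three sets in question are thus the slices at $\delta$ of the layered sets $(-1,f)_C$, $(f,2)_C$ and $\Gamma(f|C)$.
\end{proof}

\medskip\noindent
{\bf Projections.}
Let $\pi\colon R^n\times R\to R^n$ be the projection. Its restriction to a compact set need not be triangulable. The standard example is $\{(x,xy,y):0\le x,y\le1\}$, on which $\pi$ is a blow-down. With regular cells in place of simplexes this obstruction disappears.

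\begin{corollary}
Let $X\subseteq R^n\times R$ be compact and $X_1,\dots,X_k\subseteq X$. There are regular complexes $\cD$ on $X$ and $\cC$ on $\pi(X)$ such that each $X_i$ is a union of cells of $\cD$, and each cell of $\cD$ is a layered graph or band over a cell of $\cC$.
\end{corollary}
\begin{proof}
We use induction on $d:=\dim\pi(X)$, the empty case being trivial. For $x\in\pi(X)$, let $e_1(x)<e_2(x)<\cdots$ be the finitely many boundary points of the sections of $X,X_1,\dots,X_k$ over $x$. Let $F$ consist of the number of these points, the $e_j$ (set to $0$ where undefined), and characteristic functions recording which points $e_j(x)$ and intervals $(e_j(x),e_{j+1}(x))$ lie in which sections.

Take a complex on $\pi(X)$ adapted to $F$. Over its cells, the graphs of the $e_j$ and the bands between consecutive ones are layered. Those lying in $X$ partition $X$ compatibly with the $X_i$.

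Keep the $d$-cells $C$ of this complex and the cells $D\subseteq X$ over them. The remaining cells of $\pi(X)$ form a compact set $K'$ of dimension $<d$. Apply the inductive hypothesis to $X':=X\cap\pi^{-1}(K')$ and its intersections with all the sets $X_i$, $\cl(D)$ and $\pi^{-1}(\cl(C))$. Add the resulting cells to those we kept.

For a kept $C$, the set $\cl(C)\setminus C$ lies in $K'$ and is a union of new cells. For a kept $D$ over $C$, the part of $\cl(D)$ over $C$ consists of $D$ and, if $D$ is a band, its two bounding graphs, which are kept cells. The rest of $\cl(D)$ lies in $X'$ and is a union of new cells. So both partitions are regular complexes.
\end{proof}

\end{document}
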